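# Equivalence and Regularity Are Undecidable for Context-Free Languages with Context-Free Complements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equivalence and regularity are undecidable for context-free grammars and decidable for deterministic pushdown automata. Between the two lie the languages given by a grammar together with a grammar for the complement, or equivalently by a self-verifying pushdown automaton. Universality is decidable for such languages, so the classical undecidability proofs do not reach them.

We prove that equivalence and regularity are nevertheless undecidable, even when all grammars are linear. For equivalence, one language can be fixed, and the other promised to be the same language with at most one word removed. We also obtain a non-recursive size trade-off to finite automata, and the undecidability of equivalence and recognizability for ternary rational relations given with their complements.

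## 1 Introduction

The *equivalence problem* asks whether two descriptions define the same language, and the *regularity problem* asks whether a description defines a regular language. Both are undecidable for context-free grammars [4]. For deterministic pushdown automata (DPDAs), regularity is decidable by a theorem of Stearns [24], and equivalence by a theorem of Sénizergues [22].

A DPDA provides more than a grammar does: from it, one can also compute a grammar for the complement. Context-free languages with context-free complements were studied in 1966 by Hibbard and Ullian [15], and later under the name *strongly context-free languages* [16]. They are the languages of *self-verifying* pushdown automata [10]. The runs of such an automaton answer "yes", "no", or "don't know". No run gives a wrong answer, and every input has a run that gives the right one.

With grammars for both a language and its complement, universality and equality with a given regular language become decidable. It is natural to ask whether the theorems of Stearns and Sénizergues extend as well. We know of no earlier answer for either theorem. The standard reductions from the halting problem do not help, since they use a language whose complement is empty exactly when a machine runs forever. A grammar for that complement cannot be computed.

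In this paper, we show that neither theorem extends. Our main contribution is a way of encoding an arbitrary computation in a language so that *linear* grammars for both the language and its complement can be computed. We derive three results for languages and relations given with their complements.

1. Equivalence with one fixed language is undecidable, even under the promise that the input language is the fixed one with at most one word removed (Theorem 5.1).
2. Regularity is undecidable, and so is the existence of an unambiguous grammar. No computable function bounds the size of the least equivalent finite automaton (Theorem 5.3 and Corollary 5.4).
3. Equivalence and recognizability are undecidable for three-tape finite automata (Theorem 5.9).

*Related work.* Fernau, Kutrib, and Wendlandt [10] study decision problems for self-verifying pushdown automata and prove a non-recursive trade-off to DPDAs. Our trade-off is to finite automata. It implies one to DPDAs, since the trade-off from DPDAs to finite automata is recursive [24]. Separability of two context-free languages by a regular language is undecidable [25], even for visibly pushdown languages [17]. Theorem 5.3 shows that it remains so for complementary languages.

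For unambiguous grammars, equivalence is a long-standing open problem [3], which we do not settle. It is decidable under either of the two promises in our first result: that one language contains the other [21], or that the languages differ in at most one word [18].

Several of our ingredients are classical. Detecting an error in a computation with a grammar goes back to Hartmanis [14], and placing configurations on the two sides of a linear grammar to Baker and Book [2]. Berstel [6] uses error detection to describe the non-prefixes of an infinite word. Proving inherent ambiguity from gaps in a generating function is due to Flajolet [12] and to Autebert, Flajolet, and Gabarró [1]. The new ingredient is a way to certify which of two computations goes wrong *first*, without verifying either of them.

*Outline.* Section 2 states the problems and explains the construction on an example. Section 3 collects the required facts about relations and grammars. We give the construction in Section 4 and apply it in Section 5. Section 6 lists some open questions. The longer verifications are in the appendix.

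*Notation.* We write $\varepsilon$ for the empty word, $w^{\mathrm R}$ for the reversal of $w$, and $x\preceq y$ if $x$ is a prefix of $y$. The complement of a language $L$ is $\overline L$, and its generating function is $f_L(X)=\sum_{w\in L}X^{|w|}$. The halting set is $\mathbb K\subseteq\mathbb N$.

## 2 Overview

In this section, we make the decision problems precise and describe the idea behind our reductions.

*Complementary Pairs.* The inputs to our problems are pairs of grammars.

**Definition 2.1.**

(i) A *complementary pair* is a pair $(G,G')$ of context-free grammars over the same alphabet with $L(G')=\overline{L(G)}$. It *defines* the language $L(G)$.

(ii) A grammar is *linear* if every right-hand side contains at most one nonterminal. A pair is linear if both grammars are.

An algorithm may assume that its input is a complementary pair, so a reduction must output one on *every* instance. A pair yields a self-verifying automaton, which guesses one of the two grammars and parses the input with it.

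**Proposition 2.2.** *Given a complementary pair $(G,G')$ and a regular language $R$, it is decidable whether $L(G)=R$.*

*Proof.* Equality holds if and only if the context-free languages $L(G)\cap\overline R$ and $L(G')\cap R$ are both empty. ∎

Thus regularity is semi-decidable. Inequivalence is semi-decidable too, by searching for a distinguishing word.

*A Race between Two Computations.* Fix a computation $c_0,c_1,c_2,\dots$, and view two words $u$ and $v$ as attempts to write down $c_0\#c_1\#c_2\#\cdots$. The *score* of an attempt is the number of configurations it gets right before its first error. Our language consists of the words $u\diamond v^{\mathrm R}$ in which $v$ scores at least as much as $u$. Here $\diamond$ is a center marker.

The grammar does not determine either score. It picks some configuration $x$ in $u$ and checks that $x$ is not followed by its successor. From the configurations before $x$, it computes a *prediction*: first $c_0$, and then the successor of each of them. It checks that $v$ begins with this prediction. The two checks use disjoint parts of $u$ and are nested, so a linear grammar can perform both.

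If $u$ is correct up to and including $x$, the prediction is exactly the correct part of $u$. Otherwise the prediction may be wrong, but it goes wrong only later than $u$ does. In both cases, $v$ scores at least as much as $u$.

For example, let $c_i=a^i$ and $u=\#\,a\#\,a^3\#\,a^4\#\,a\#$, which has score 2. Picking the first $a$ as $x$ gives the prediction $\#\,a\#$, of score 2. Picking $x=a^4$ gives the faulty prediction $\#\,a\#\,a^2\#\,a^4\#$, which still has score 3.

*The Complement.* For the complement, we must certify that $u$ scores strictly more than $v$. We exchange the roles of the two words and predict *two* steps ahead. The extra step makes the inequality strict.

## 3 Relations, Grammars, and Processes

In this section, we recall rational relations and linear languages, and we fix a model of computation. All closure properties stated here are effective.

### 3.1 Relations

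**Definition 3.1.**

(i) A relation on words is *rational* if it is accepted by a finite automaton whose transitions are labelled with tuples of words. Labels along a path are concatenated coordinatewise.

(ii) A relation is *recognizable* if it is a finite union of products of regular languages.

The following facts are standard; see [5].

**Proposition 3.2.** *Recognizable relations are rational and form a Boolean algebra. Rational relations are closed under union, concatenation, star, Cartesian product, permutation and duplication of coordinates, and intersection with recognizable relations. Binary rational relations are closed under composition and have regular domains.*

### 3.2 Grammars

Linear languages include the regular languages. They are closed under union, reversal, and morphisms, and under intersection and concatenation with regular languages. We also need an operation that underlies Rosenberg's characterization of linear languages [20].

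**Definition 3.3.** For a binary relation $R$ and a language $K$, let
$$R\langle K\rangle=\{\,y\,w\,z^{\mathrm R}\mid (y,z)\in R,\ w\in K\,\}.$$

**Lemma 3.4.** *If $R$ is rational and $K$ is linear, then $R\langle K\rangle$ is linear.*

### 3.3 Processes

**Definition 3.5.**

(i) A *process* is a triple $(\Gamma,c_0,\tau)$, where $\Gamma$ is a finite alphabet, $c_0\in\Gamma^*$, and $\tau$ is a partial function on $\Gamma^*$ whose graph is rational and given by an automaton.

(ii) Its *configurations* are the words $c_i=\tau^i(c_0)$. Its *length* $N\in\{1,2,\dots\}\cup\{\infty\}$ is the number of indices $i$ for which $c_i$ is defined.

(iii) For a natural number $j\le N$, the $j$-th *history* is $h_j=c_0\#\,c_1\#\cdots c_{j-1}\#$, where $\#\notin\Gamma$. In particular, $h_0=\varepsilon$.

One process suffices for all our reductions.

**Lemma 3.6.** *There is a process $\mathcal U=(\Gamma,c_0,\tau)$ of infinite length with pairwise distinct configurations, and a computable sequence of regular languages $H_e\subseteq\Gamma^*$, such that $H_e$ contains exactly one configuration of $\mathcal U$ if $e\in\mathbb K$, and none otherwise.*

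Let $\mathcal U_e$ be the process obtained by restricting $\tau$ to $\Gamma^*\setminus H_e$. If $e\in\mathbb K$, then $\mathcal U_e$ has finite length. Otherwise it has the same configurations as $\mathcal U$.

## 4 Scores and the Race Language

We now carry out the construction of Section 2. Throughout this section, we fix a process $\mathcal P=(\Gamma,c_0,\tau)$ of length $N$. We put
$$\Delta=\Gamma\cup\{\#\},\qquad \Sigma=\Delta\cup\{\diamond\},\qquad F=\Gamma^*\#,\qquad W=\Delta^*\diamond\Delta^*,$$
where $\diamond$ is a new letter. For $u,v\in\Delta^*$, we write $[u,v]=u\diamond v^{\mathrm R}$. Every word of $W$ has this form for unique $u$ and $v$, and $[u,v]^{\mathrm R}=[v,u]$.

**Definition 4.1.**

(i) The *score* $s(u)$ of $u\in\Delta^*$ is the largest natural number $j\le N$ with $h_j\preceq u$.

(ii) For $k\in\{0,1\}$, let $\mathrm{Lead}_k=\{[u,v]\mid s(u)+k\le s(v)\}$.

(iii) The *race language* of $\mathcal P$ is $\mathrm{Race}(\mathcal P)=\mathrm{Lead}_0$.

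The first ingredient gives a lower bound on the score of $v$.

**Definition 4.2.** For $k\in\{0,1\}$ with $k<N$, the *prediction relation* is
$$P_k=\{(\varepsilon,h_{k+1})\}\cdot\{\,(x\#,\ \tau^{k+1}(x)\#)\mid x\in\operatorname{dom}\tau^{k+1}\,\}^*.$$
If $k=N=1$, we let $P_k=\emptyset$.

We can decide whether $c_1$ is defined, and compute it if so. Hence, by Proposition 3.2, we can compute an automaton for $P_k$.

**Lemma 4.3.**

(i) *If $(y,z)\in P_k$, then $s(z)\ge s(y)+k+1$.*

(ii) *If $j+k+1\le N$, then $h_{j+k+1}$ is the unique word $z$ with $(h_j,z)\in P_k$.*

*Proof.* Write $y=x_0\#\cdots x_{n-1}\#$ with $x_i\in\Gamma^*$, and let $m=s(y)$. For $i<m$ we have $x_i=c_i$, so $c_{i+k+1}$ is defined and equals $\tau^{k+1}(x_i)$. Thus $h_{m+k+1}\preceq z$, which proves (i). Part (ii) is immediate from the definition. ∎

The second ingredient gives an upper bound on the score of $u$.

**Definition 4.4.** The language $\mathrm{Stop}$ consists of the words $x\#[u',v']$ with $x\in\Gamma^*$ and $u',v'\in\Delta^*$ such that $\tau(x)$ is undefined or $\tau(x)\#\not\preceq u'$.

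**Lemma 4.5.**

(i) *A linear grammar for $\mathrm{Stop}$ can be computed from $\mathcal P$.*

(ii) *If $y\in F^*$, $x\in\Gamma^*$, and $x\#[u',v']\in\mathrm{Stop}$, then $s(y\,x\#\,u')\le s(y)+1$.*

Both bounds are in terms of $s(y)$, so we can combine them without knowing its value. Attempts of score zero are covered separately by the regular language
$$Z_k=\{[u,v]\mid h_1\not\preceq u,\ h_k\preceq v\}.$$

**Proposition 4.6.** *For $k\in\{0,1\}$, we have $\mathrm{Lead}_k=Z_k\cup P_k\langle\mathrm{Stop}\rangle$.*

*Proof.* Clearly $Z_k\subseteq\mathrm{Lead}_k$. A word of $P_k\langle\mathrm{Stop}\rangle$ has the form $[u,v]$ with $u=y\,x\#\,u'$ and $v=zv'$, where $(y,z)\in P_k$, $x\in\Gamma^*$, and $x\#[u',v']\in\mathrm{Stop}$. By Lemmas 4.5(ii) and 4.3(i),
$$s(u)+k\le s(y)+k+1\le s(z)\le s(v).$$

Conversely, let $[u,v]\in\mathrm{Lead}_k$ and $m=s(u)$. If $m=0$, then $[u,v]\in Z_k$. Otherwise, since $m+k\le s(v)\le N$, we can write
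$$u=h_{m-1}\,c_{m-1}\#\,u',\qquad v=h_{m+k}\,v'.\tag{1}$$
Lemma 4.3(ii) gives $(h_{m-1},h_{m+k})\in P_k$. The maximality of $m$ gives $c_{m-1}\#[u',v']\in\mathrm{Stop}$. Hence $[u,v]\in P_k\langle\mathrm{Stop}\rangle$. ∎

By Lemma 3.4, both $\mathrm{Lead}_0$ and $\mathrm{Lead}_1$ are effectively linear. This gives a linear complementary pair for the race language, because
$$\overline{\mathrm{Race}(\mathcal P)}=\overline W\cup(\mathrm{Lead}_1)^{\mathrm R}.\tag{2}$$

Our main theorem adds one refinement. A race between two identical histories can be decided either way, depending on their last configuration. For $H\subseteq\Gamma^*$, let
$$D_H=\{\,[h_{i+1},h_{i+1}]\mid i<N,\ c_i\in H\,\}\subseteq\mathrm{Race}(\mathcal P).$$

**Theorem 4.7.** *Given a process $\mathcal P$ and a regular language $H\subseteq\Gamma^*$, one can compute a linear complementary pair that defines $\mathrm{Race}(\mathcal P)\setminus D_H$.*

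## 5 Applications

In this section, we derive the undecidability results, first for grammars and then for three-tape automata.

### 5.1 Equivalence

Let $L_*=\mathrm{Race}(\mathcal U)$. By Theorem 4.7 with $H=\emptyset$, it is defined by a fixed linear complementary pair.

**Theorem 5.1.** *Given $e\in\mathbb N$, one can compute a linear complementary pair that defines $L_*$ if $e\notin\mathbb K$, and $L_*$ minus exactly one word if $e\in\mathbb K$. Hence equivalence is undecidable for linear complementary pairs and for self-verifying pushdown automata.*

*Proof.* Apply Theorem 4.7 to $\mathcal U$ and $H_e$. By Lemma 3.6, the set $D_{H_e}\subseteq L_*$ is a singleton if $e\in\mathbb K$ and is empty otherwise. ∎

Since inequivalence is semi-decidable, the problem is $\Pi^0_1$-complete as a promise problem.

### 5.2 Regularity

The race languages of finite processes differ sharply from those of infinite processes that never repeat a configuration.

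**Proposition 5.2.** *Let $\mathcal P$ be a process of length $N$.*

(i) *If $N<\infty$, then $\mathrm{Race}(\mathcal P)$ is regular.*

(ii) *If $N=\infty$ and the configurations are pairwise distinct, then the generating function of $\mathrm{Race}(\mathcal P)$ is not algebraic over $\mathbb Q(X)$.*

**Theorem 5.3.** *Let $\mathcal C$ be a class of languages that contains all regular languages and whose members have algebraic generating functions. It is undecidable whether a linear complementary pair defines a language in $\mathcal C$. In particular, it is undecidable whether the language is regular, and whether it has an unambiguous grammar.*

*Proof.* From $e$, compute a pair for $\mathrm{Race}(\mathcal U_e)$ by Theorem 4.7. If $e\in\mathbb K$, this language is regular by Proposition 5.2(i). Otherwise it equals $L_*$, which is not in $\mathcal C$ by Proposition 5.2(ii). The special cases follow because every unambiguous context-free language has an algebraic generating function [8]. ∎

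Together with Proposition 2.2, this shows that regularity is $\Sigma^0_1$-complete as a promise problem.

**Corollary 5.4.** *There is no computable function $g$ such that every regular language defined by a linear complementary pair of size $n$ has a finite automaton with at most $g(n)$ states.*

*Proof.* Otherwise we could decide regularity by applying Proposition 2.2 to the finitely many automata with at most $g(n)$ states. ∎

A common way to prove non-regularity is to restrict a language to a set such as $xu^*yv^*z$. No restriction of this kind works for $L_*$.

**Proposition 5.5.** *For all words $w_1,\dots,w_r$, the language $L_*\cap w_1^*\cdots w_r^*$ is regular.*

*Remark 5.6.* Theorems 5.1 and 5.3 also hold over two letters. Take an injective morphism $\varphi\colon\Sigma^*\to\{0,1\}^*$ that maps all letters to words of the same length $b$. The complement of $\varphi(L)$ is $\varphi(\overline L)\cup\overline{\varphi(\Sigma^*)}$, so linear complementary pairs carry over. Moreover, $f_{\varphi(L)}(X)=f_L(X^b)$ is algebraic if and only if $f_L$ is.

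### 5.3 Rational Relations

Equivalence and recognizability are undecidable for rational relations [11]. For deterministic automata with any number of tapes, equivalence [13] and recognizability [7] are decidable. We show that with three tapes, an automaton for the complement cannot replace determinism.

A multitape automaton cannot compare two configurations on the same tape. We therefore let the competitors take turns writing on a shared tape, and each of them copies its own entries to a private tape.

The *fields* of $w\in\Delta^*$ are the words $w[0],\dots,w[n-1]\in\Gamma^*$ with $w\in w[0]\#\cdots w[n-1]\#\,\Gamma^*$. For $i\ge n$, the field $w[i]$ is undefined.

**Definition 5.7.** Let $\mathcal P$ be a process and $(t,u_0,u_1)\in(\Delta^*)^3$.

(i) The $i$-th *copy* is $d_i=u_{i\bmod 2}[\lfloor i/2\rfloor]$.

(ii) Round $i$ is *correct* if $c_i$, $t[i]$, and $d_i$ are all defined and equal. We write $\sigma$ for the least index of a round that is not correct.

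(iii) For $p\in\{0,1\}$, the relation $E_p(\mathcal P)$ consists of the triples with $\sigma\equiv p\pmod 2$.

The relations $E_0(\mathcal P)$ and $E_1(\mathcal P)$ are complementary.

**Proposition 5.8.** *Let $\mathcal P$ be a process of length $N$.*

(i) *Automata for $E_0(\mathcal P)$ and $E_1(\mathcal P)$ can be computed from $\mathcal P$.*

(ii) *The relation $E_0(\mathcal P)$ is recognizable if and only if $N<\infty$.*

**Theorem 5.9.** *Given three-tape automata for a relation and for its complement, it is undecidable whether the relation is recognizable. It is also undecidable whether it equals the fixed relation $E_0(\mathcal U)$.*

*Proof.* From $e$, compute automata for $E_0(\mathcal U_e)$ and $E_1(\mathcal U_e)$. If $e\notin\mathbb K$, then $E_0(\mathcal U_e)=E_0(\mathcal U)$, which is not recognizable. If $e\in\mathbb K$, then $E_0(\mathcal U_e)$ is recognizable, and so it differs from $E_0(\mathcal U)$. ∎

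## 6 Conclusion and Future Work

We showed that a grammar for the complement does not make equivalence or regularity decidable, even for linear grammars. The same holds for equivalence and recognizability of three-tape automata. Both results rest on the fact that a prediction made from a faulty computation stays correct longer than the computation itself.

Several neighboring cases remain. Our construction needs a full stack or three tapes, and we do not know what happens for complementary pairs of one-counter automata or of two-tape automata. We also do not know whether equivalence between a complementary pair and a DPDA is decidable.

Finally, both $L_*$ and its complement are inherently ambiguous, by Proposition 5.2(ii). Our results therefore say nothing about equivalence or regularity of unambiguous grammars. Complementary pairs of finitely ambiguous grammars would be a natural intermediate case to study.

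## A Proofs for Section 3

### A.1 Proof of Lemma 3.4

Take an automaton for $R$ and a linear grammar for $K$ with start symbol $S_K$. Add the states of the automaton as new nonterminals, together with a new start symbol $S$ and the following rules:

- $S\to p$ for each initial state $p$;
- $p\to y\,q\,z^{\mathrm R}$ for each transition from $p$ to $q$ labelled $(y,z)$;
- $q\to S_K$ for each final state $q$.

Derivations from $S$ to the first occurrence of $S_K$ correspond to accepting paths. A path with labels $(y_1,z_1),\dots,(y_n,z_n)$ yields $y_1\cdots y_n\,S_K\,(z_1\cdots z_n)^{\mathrm R}$. Hence the new grammar, which is linear, generates $R\langle K\rangle$. ∎

### A.2 Proof of Lemma 3.6

The set $\mathbb K$ has a computable enumeration without repetitions, and deterministic counter machines compute all partial recursive functions [19]. So there is a deterministic counter machine, with a distinguished state $\mathsf{out}$, that runs forever when started with all counters zero and lists $\mathbb K$ as follows. If $e\in\mathbb K$, there is exactly one step at which it is in state $\mathsf{out}$ with first counter $e$. If $e\notin\mathbb K$, there is no such step.

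Encode state $q$ with counter values $n_1,\dots,n_r$ at time $i$ by the word $q\,a_1^{n_1}\cdots a_r^{n_r}\,b^i$. The successor function has a rational graph. An automaton reads $q$, guesses the outcome of the zero test if there is one, and writes the next state. It then copies the rest of the word, checking its guess and inserting or deleting a letter as the instruction requires. Finally, it appends one $b$.

The factor $b^i$ makes the configurations pairwise distinct. Take $H_e=\mathsf{out}\;a_1^e\,a_2^*\cdots a_r^*\,b^*$. ∎

## B Proofs for Section 4

### B.1 Proof of Lemma 4.5

(i) Let $M$ be the set of words $x\#\,y\,b$, with $x\in\operatorname{dom}\tau$, $y\in\Sigma^*$, and $b\in\Sigma$, such that $\tau(x)\#$ has a letter at position $|y|+1$ and this letter is not $b$.

Let $x\in\operatorname{dom}\tau$ and $w=[u',v']$. The word $w$ contains $\diamond$, and $\tau(x)\#$ does not. Hence $w\not\preceq\tau(x)\#$, and $\tau(x)\#\preceq w$ is equivalent to $\tau(x)\#\preceq u'$. So $\tau(x)\#\not\preceq u'$ holds if and only if $w$ and $\tau(x)\#$ have different letters at some common position. Therefore
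$$\mathrm{Stop}=W\cap\big((\Gamma^*\setminus\operatorname{dom}\tau)\,\#\,\Sigma^*\ \cup\ M\,\Sigma^*\big),$$
and it suffices to compute a linear grammar for $M$.

Take an automaton for $\{(x,\tau(x)\#)\mid x\in\operatorname{dom}\tau\}$ whose labels have at most one letter in each coordinate. For a state $p$, define the following two sets.

- $R_p$ consists of the pairs $(x_1,y)\in\Gamma^*\times\Sigma^*$ such that some path from an initial state to $p$ has a label $(x_1,z)$ with $|z|=|y|$. It is rational: make $p$ the only final state, and replace each letter in a second coordinate by every letter of $\Sigma$.
- $K_p$ consists of the first coordinates of labels of paths from $p$ to a final state. It is regular.

We claim that
$$M=\bigcup R_p\langle\,\alpha\,K_q\,\#\,\rangle\cdot(\Sigma\setminus\{a\}),$$
where the union ranges over all transitions from a state $p$ to a state $q$ whose label $(\alpha,a)$ has $a\ne\varepsilon$.

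A word on the right has the form $x\#\,y^{\mathrm R}\,b$ with $b\neq a$, and it comes with an accepting path labelled $(x,zaz')$ where $|z|=|y|$. Thus $\tau(x)\#=zaz'$, and the word lies in $M$. Conversely, given $x\#\,y\,b\in M$, split an accepting path for $(x,\tau(x)\#)$ at the transition that writes letter number $|y|+1$. This exhibits the word as a member of the right-hand side. Lemma 3.4 now gives a linear grammar for $M$.

(ii) Let $n$ be the number of occurrences of $\#$ in $y$, and let $m=s(y\,x\#\,u')$. If $m\le n$, then $h_m\preceq y$, so $m\le s(y)$. If $m>n$, then $y=h_n$ and $x=c_n$, so $s(y)=n$. In this case, $m\ge n+2$ would imply that $\tau(x)=c_{n+1}$ is defined and $\tau(x)\#\preceq u'$. This contradicts $x\#[u',v']\in\mathrm{Stop}$, so $m=s(y)+1$. ∎

### B.2 Proof of Theorem 4.7

Write $L=\mathrm{Race}(\mathcal P)$, and let $T$ be the regular language $\{x\#[\varepsilon,\varepsilon]\mid x\in H\}$. We prove
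$$L\setminus D_H=Z_0\cup P_0\langle\mathrm{Stop}\setminus T\rangle,\tag{3}$$
$$\overline L\cup D_H=\overline L\cup\big(P_0\langle T\rangle\big)^{\mathrm R}.\tag{4}$$
The left-hand sides are complementary. The right-hand sides are effectively linear by Lemmas 3.4 and 4.5(i), Proposition 4.6, and equation (2). So the theorem follows from these two identities.

*Proof of (3).* Let $[u,v]\in L\setminus D_H$ and $m=s(u)$. If $m=0$, the word is in $Z_0$. Otherwise, use factorization (1) with $k=0$. If its middle part $c_{m-1}\#[u',v']$ were in $T$, we would have $c_{m-1}\in H$ and $u=v=h_m$, so that $[u,v]\in D_H$. Hence the middle part lies in $\mathrm{Stop}\setminus T$, as required.

Conversely, the right-hand side is contained in $L$ by Proposition 4.6. Suppose that it contains $[h_{i+1},h_{i+1}]$ with $c_i\in H$. This word is not in $Z_0$. So
$$h_{i+1}=y\,x\#\,u'=z\,v'$$
with $(y,z)\in P_0$, $x\in\Gamma^*$, and $x\#[u',v']\in\mathrm{Stop}\setminus T$. Since $y\in F^*$, we have $y=h_n$ and $x=c_n$ for some $n\le i$. Lemma 4.5(ii) gives $i+1\le n+1$, so $n=i$ and $u'=\varepsilon$. Lemma 4.3(ii) then gives $z=h_{i+1}$, so $v'=\varepsilon$. Thus $x\#[u',v']\in T$, a contradiction.

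*Proof of (4).* The words of $D_H$ are palindromes, and they lie in $P_0\langle T\rangle$ by Lemma 4.3(ii). This proves the inclusion from left to right.

For the other inclusion, consider a word $[y\,x\#,\,z]$ with $(y,z)\in P_0$ and $x\in H$. Let $n$ be the number of occurrences of $\#$ in $y$. There are two cases.

- If $s(y\,x\#)=n+1$, then $y=h_n$ and $x=c_n$. Lemma 4.3(ii) gives $z=h_{n+1}$, so the word and its reversal lie in $D_H$.
- If $s(y\,x\#)\le n$, then $s(y\,x\#)=s(y)$, and $s(y)<s(z)$ by Lemma 4.3(i). So the reversal $[z,\,y\,x\#]$ lies in $\overline L$. ∎

## C Proofs for Section 5

### C.1 Proof of Proposition 5.2

For a natural number $m\le N$, let $S_m=\{u\in\Delta^*\mid s(u)=m\}$. Then $S_m=h_m\Delta^*\setminus h_{m+1}\Delta^*$ for $m<N$, and $S_N=h_N\Delta^*$ if $N$ is finite. The race language is the disjoint union of the regular languages
$$Y_m=S_m\diamond\Delta^*h_m^{\mathrm R}.$$

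(i) If $N<\infty$, this union is finite.

(ii) Let $\kappa=|\Delta|$ and $\ell_m=|h_m|$, and let $f$ be the generating function of the race language. Summing over the languages $Y_m$ gives
$$\frac{(1-\kappa X)^2}{X}\,f(X)=\sum_{m\ge0}\big(X^{2\ell_m}-X^{\ell_m+\ell_{m+1}}\big).$$
The exponents on the right satisfy $2\ell_m<\ell_m+\ell_{m+1}<2\ell_{m+1}$, and both gaps equal $|c_m|+1$. The configurations are distinct words over a finite alphabet, so the gaps tend to infinity.

Suppose that $f$ is algebraic. Then so is the series on the right. The coefficients $a_n$ of an algebraic series satisfy a recurrence $\sum_{i=0}^d p_i(n)\,a_{n+i}=0$ with polynomials $p_i$ and $p_d\ne0$ [9, 23]. Beyond the integer roots of $p_d$, any $d$ consecutive zero coefficients force all later coefficients to vanish. This is impossible for a series with infinitely many terms and gaps tending to infinity. ∎

### C.2 Proof of Proposition 5.5

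Let $w=w_1^{n_1}\cdots w_r^{n_r}$. We count the distinct factors of $w$ that lie in $\#\Gamma^*\#$. A factor occurring inside the block $w_i^{n_i}$ is determined by its starting position modulo $|w_i|$. Every other occurrence crosses a boundary between blocks, and each boundary is crossed by at most one occurrence. So there are at most $\beta=r+\sum_i|w_i|$ such factors.

If $w=[u,v]$, then $w$ contains the distinct factors $\#c_i\#$ for $1\le i<s(u)$. Hence $s(u)\le\beta+1$. With the languages $Y_m$ of Appendix C.1, we obtain
$$L_*\cap w_1^*\cdots w_r^*=(Y_0\cup\dots\cup Y_{\beta+1})\cap w_1^*\cdots w_r^*,$$
which is regular. ∎

### C.3 Proof of Proposition 5.8

For a natural number $j\le N$ and $p\in\{0,1\}$, let $g_{j,p}$ be the concatenation, in order, of the words $c_i\#$ with $i<j$ and $i\equiv p\pmod2$. The set of triples with $\sigma\ge j$ is
$$\{\sigma\ge j\}=h_j\Delta^*\times g_{j,0}\Delta^*\times g_{j,1}\Delta^*.$$
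For $j>N$ this set is empty. So for each $j$, the sets $\{\sigma\ge j\}$ and $\{\sigma=j\}$ are effectively recognizable.

(i) Fix $p$, and list the tapes in the order $(t,u_p,u_{1-p})$. Define
$$A=F^{p+2}\times\{\varepsilon\}\times F^{p+1},$$
$$B=\{\,(y\#\,\tau^3(x)\#,\ \ x\#,\ \ \tau^3(x)\#)\mid y\in\Gamma^*,\ x\in\operatorname{dom}\tau^3\,\}.$$
Let $C$ consist of the triples $(t',\,x\#u',\,v')$ with $x\in\Gamma^*$ and $t',u',v'\in\Delta^*$ such that $\tau^2(x)$ is undefined or $\tau^2(x)\#$ is not a common prefix of $t'$ and $u'$.

The relations $A$ and $B$ are rational by Proposition 3.2. For $C$, note first that the relation $\not\preceq$ on $\Delta^*$ is rational, since it equals
$$\{(a,a)\mid a\in\Delta\}^*\cdot\Big((\Delta^+\times\{\varepsilon\})\cup\bigcup_{a\ne b}a\Delta^*\times b\Delta^*\Big).$$
By Proposition 3.2, the following binary relations are therefore rational:
$$
\begin{aligned}
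C_1&=\Delta^*\times(\Gamma^*\setminus\operatorname{dom}\tau^2)\,\#\,\Delta^*,\\
C_2&=\{(t',x\#)\mid x\in\operatorname{dom}\tau^2,\ \tau^2(x)\#\not\preceq t'\}\cdot(\{\varepsilon\}\times\Delta^*),\\
C_3&=(\{\varepsilon\}\times F)\cdot\{(y,u')\mid y\in F,\ y\not\preceq u'\}\cdot(\Delta^*\times\{\varepsilon\}).
\end{aligned}
$$
A pair $(t',x\#u')$ lies outside $C_1\cup C_2$ exactly when $\tau^2(x)$ is defined and is the first field of $t'$. It then also lies outside $C_3$ exactly when $\tau^2(x)\#\preceq u'$. Hence $C=(C_1\cup C_2\cup C_3)\times\Delta^*$ is rational. All these constructions are effective, so it suffices to prove
$$E_p(\mathcal P)=\{\sigma=p\}\ \cup\ \big(\{\sigma\ge p+2\}\cap A\,B^*\,C\big).\tag{5}$$

The two sides agree on triples with $\sigma<p+2$. Consider a triple with $\sigma\ge p+2$. It has a unique prefix in $A$, after which the three tapes are positioned at $t[p+2]$, $d_p$, and $d_{p+3}$. Each factor from $B$ advances all three indices by 2. So for $j=p+2+2r$, the triple lies in $AB^rC$ if and only if the following two conditions hold.

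(a) For each $i\equiv p\pmod 2$ with $p\le i\le j-4$, the words $\tau^3(d_i)$, $t[i+3]$, and $d_{i+3}$ are defined and equal.

(b) The word $d_{j-2}$ is defined, and it is not the case that $\tau^2(d_{j-2})$, $t[j]$, and $d_j$ are all defined and equal.

If $\sigma\equiv p\pmod 2$, take $j=\sigma$. All rounds before $j$ are correct and round $j$ is not, which gives (a) and (b).

Conversely, assume (a) and (b) for some such $j$. By (b), rounds $j-2$ and $j$ are not both correct, so $\sigma\le j$. Suppose that $\sigma\not\equiv p\pmod 2$. Then $p+3\le\sigma\le j-1$, so (a) applies to $i=\sigma-3$. Round $i$ is correct, and therefore
$$t[\sigma]=d_\sigma=\tau^3(c_{\sigma-3})=c_\sigma.$$
This makes round $\sigma$ correct, a contradiction. Hence $\sigma\equiv p\pmod 2$, which proves (5).

(ii) If $N<\infty$, then $E_0(\mathcal P)$ is a finite union of sets $\{\sigma=j\}$, and so it is recognizable.

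Now let $N=\infty$. For a recognizable relation $E$, there are only finitely many distinct sections $\{(u_0,u_1)\mid(t,u_0,u_1)\in E\}$ as $t$ varies. For $i<j$, however, the triple $(h_i,g_{i+1,0},g_{i+1,1})$ has $\sigma=i$, whereas $(h_j,g_{i+1,0},g_{i+1,1})$ has $\sigma=i+1$. Exactly one of them lies in $E_0(\mathcal P)$. Thus the sections at $h_0,h_1,h_2,\dots$ are pairwise distinct, and $E_0(\mathcal P)$ is not recognizable. ∎
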